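\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GW}{\mathbb{G}W}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sE}{\mathsf{E}}
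\newcommand{\sO}{\mathsf{O}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title{On the Hermitian K-theory of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Karoubi--Grothendieck--Witt spectrum of the Hilbert scheme of $n$ points on the affine plane, for all $n$, all shifts and all twists, over regular schemes of characteristic zero. For the Hilbert schemes of a split rational projective surface, we prove a product formula for every twist of the form $\det L^{[n]}$, over any divisorial base of characteristic zero. The main tools are a duality-preserving form of the derived McKay correspondence and a computation of the integral cohomology of the real Hilbert scheme of the plane.
\end{abstract}

\keywords{Hermitian K-theory, Hilbert schemes of points}
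\subjclass[2020]{14C05, 19G38, 14P25}

\maketitle
\tableofcontents

\section{Introduction}

A cell decomposition or a full exceptional collection determines the algebraic K-theory of a variety. Hermitian K-theory is harder, because the duality mixes the pieces. It has been computed for projective spaces and bundles \cite{KSW,Roh} and for Grassmannians \cite{BC12,HX,SX}, and there is a substantial literature on Witt groups of flag varieties; see \cite{Zib}. Hilbert schemes of points on surfaces are a basic non-homogeneous family whose cohomology and K-theory are well understood. As far as we know, their Hermitian K-theory, and even their Witt groups, have been determined only in cases with at most two points that reduce to projective bundles and blow-ups.

In this paper, we treat any number of points. Our starting point is the method of Sood and Xu \cite{SX}. On a Grassmannian, the duality acts on Kapranov's exceptional collection by an involution of Young diagrams. Each free orbit contributes a copy of K-theory. Each fixed diagram contributes a copy of Hermitian K-theory, shifted according to the sign of a canonical pairing. When the duality only preserves a subcategory, they split the resulting localisation sequence. We show that this method applies to Hilbert schemes, with transposition of diagrams as the involution.

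Throughout, $\F$ is a field of characteristic zero and $S$ is a divisorial $\F$-scheme. For a line bundle $L$ on a surface $X$, we write $L^{[n]}$ for the tautological bundle of rank $n$ on the Hilbert scheme $X^{[n]}$. The first result moves the problem to the symmetric group $\fS_n$.

\begin{theorem}[See Theorem \ref{thm:mckay} below]\label{intro:mckay}
For every smooth quasi-projective surface $X$ over $\F$,
\[
\GW^{[r]}(X^{[n]}_S,\det L^{[n]})\simeq \GW^{[r]}_{\fS_n}(X^n_S,L^{\boxtimes n}\otimes\sgn).
\]
\end{theorem}

Call $X$ \emph{split rational} if it is obtained from $\pp^2$ or a Hirzebruch surface by repeatedly blowing up rational points. This covers all smooth projective split toric surfaces, and all smooth projective rational surfaces when $\F$ is algebraically closed. Let $\rho$ be the Picard rank of such a surface. Put $a_0=1$ if $L$ is a square and $a_0=0$ otherwise. Put $a_2=1$ if $L\otimes\omega_X$ is a square and $a_2=0$ otherwise. Put $a_1=\rho-2+a_0+a_2$. Define integers $b_i(n)$, for $i\in\Z/4$, by
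\begin{equation}\label{eq:rational}
\sum_{n,i}b_i(n)q^it^n=\prod_{k\text{ odd}}\frac{(1+q^{k-1}t^k)^{a_0}(1+q^{k+1}t^k)^{a_2}}{(1-q^kt^k)^{a_1}}\;\prod_{l\geq1}\frac{1}{(1-q^{2l}t^{2l})^{\rho}},\qquad q^4=1.
\end{equation}
Put $b(n)=\sum_ib_i(n)$, and let $c(n)$ be the coefficient of $t^n$ in $\prod_{k\geq1}(1-t^k)^{-\rho-2}$.

\begin{theorem}[See Theorem \ref{thm:rational} below]\label{intro:rational}
If $X$ is split rational, then
\[
\GW^{[r]}(X^{[n]}_S,\det L^{[n]})\simeq\bigoplus_{i\in\Z/4}\GW^{[r-i]}(S)^{\oplus b_i(n)}\oplus\K(S)^{\oplus\frac12(c(n)-b(n))}.
\]
\end{theorem}

Now let $\cH_n=(\bA^2)^{[n]}$. Its Picard group is generated by $\cO(1)=\det\cO^{[n]}$, so there are two twists to consider. Define integers $\beta_i^\pm(n)$ by
\begin{align}
\sum_{n,i}\beta^-_i(n)q^it^n&=\prod_{k\text{ odd}}(1+q^{k-1}t^k),\label{eq:odd}\\
\sum_{n,i}\beta^+_i(n)q^it^n&=\sum_{m\geq0}t^m\,\frac{\prod_{j>m,\ j\text{ odd}}(1+q^{2j-1}t^{2j})}{\prod_{1\leq l\leq m/2}(1-q^{4l}t^{4l})}.\label{eq:even}
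\end{align}
Put $\beta^\pm(n)=\sum_i\beta_i^\pm(n)$, and let $p(n)$ be the number of partitions of $n$. By a \emph{regular} scheme we mean one that is also noetherian, separated and of finite dimension.

\begin{theorem}[See Theorems \ref{thm:planeodd} and \ref{thm:planeeven} below]\label{intro:plane}
Let $S$ be regular, and put $\cO^+=\cO$ and $\cO^-=\cO(1)$. Then
\[
\GW^{[r]}(\cH_{n,S},\cO^\pm)\simeq\bigoplus_i\GW^{[r-i]}(S)^{\oplus\beta_i^\pm(n)}\oplus\K(S)^{\oplus\frac12(p(n)-\beta^\pm(n))}.
\]
\end{theorem}

The trivial twist is not covered by Theorem \ref{intro:mckay}, and it is the harder of the two. We reduce it to the following topological statement.

\begin{theorem}[See Theorem \ref{thm:real} below]
The $i$th Betti number of the manifold $\cH_n(\R)$ is $\beta_i^+(n)$, and all torsion in its integral cohomology is killed by $2$.
\end{theorem}

\begin{corollary}[See Corollary \ref{cor:L} below]
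Theorems \ref{intro:rational} and \ref{intro:plane} hold for $\bL$-theory after deleting the summands $\K(S)$. In particular, over a field $\F$ these Witt groups are free $W(\F)$-modules, with ranks given by \eqref{eq:rational}--\eqref{eq:even}.
\end{corollary}

\begin{remark}
For the plane the answer is complete. For a split rational surface and $n\geq2$, the bundles $\det L^{[n]}$ represent exactly half of the classes in $\operatorname{Pic}(X^{[n]})/2$, by \cite{Fog}. We do not compute the other half. For other surfaces, Theorem \ref{intro:mckay} is a reduction and not a closed formula.
\end{remark}

\begin{remark}
The McKay equivalence is due to Bridgeland--King--Reid \cite{BKR} and Haiman \cite{Hai}, and we use Krug's version \cite{Kru}. Its compatibility with duality comes from Haiman's Gorenstein theorem. The exceptional collections on $[X^n/\fS_n]$ are those of Krug--Sosna \cite{KS}. Our treatment of blow-ups is modelled on \cite{BC09} and on Schlichting's appendix to \cite{SX}.

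On the real side, Kharlamov and R\u{a}sdeaconu computed the Euler characteristics of real Hilbert schemes \cite{KR15} and studied the mod $2$ homology of real Hilbert squares \cite{KR23}. Our computation combines a stratification in the style of Fox--Neuwirth \cite{FN} with a real analogue of the Grojnowski--Nakajima realisation of symmetric functions by Lagrangian cycles \cite{Gro,Nak}. The real analogue turns out to be the ring of odd symmetric functions of Ellis--Khovanov \cite{EK,EKL}.
\end{remark}

\paragraph{\textit{Structure of the paper}}
Section \ref{sec:prelim} fixes conventions and determines the signs of two pairings. Section \ref{sec:GW} computes the $\GW$-spectra, assuming Theorem \ref{thm:real}. That theorem is proved in Section \ref{sec:real}, which is independent of the earlier sections. Appendix \ref{app} checks our formulae against known cases.

\section{Preliminaries}\label{sec:prelim}

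\subsection{Some combinatorial notions}
For a partition $\lambda$, we write $|\lambda|$ for its size, $\lambda^t$ for its transpose and $\kappa(\lambda)$ for the number of boxes on its diagonal. It is \emph{self-conjugate} if $\lambda=\lambda^t$, and \emph{strict} if its parts are distinct. The diagonal hook lengths of a self-conjugate partition form an arbitrary set of odd numbers. Hence
\begin{equation}\label{eq:hooks}
\sum_{\lambda=\lambda^t}q^{|\lambda|\pm\kappa(\lambda)}t^{|\lambda|}=\prod_{k\text{ odd}}(1+q^{k\pm1}t^k),
\end{equation}
and $|\lambda|\equiv\kappa(\lambda)\pmod 2$ for such $\lambda$. Let $V_\lambda$ be the irreducible representation of $\fS_{|\lambda|}$ indexed by $\lambda$. It has a non-degenerate invariant symmetric form, and $V_\lambda\otimes\sgn\cong V_{\lambda^t}$.

\subsection{Hermitian K-theory and additivity}
We work in the framework of \cite{Sch}. Thus $\GW^{[r]}(Y,L)$ is the spectrum of the dg category of strictly perfect complexes on $Y$, with duality valued in $L[r]$. A subscript $\fS_n$ means that we use equivariant vector bundles. We write $D(Y)$ for the derived category of perfect complexes.

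A \emph{form of degree $d$} on a complex $G$ is a symmetric map $G\otimes G\to L[d]$ that is non-degenerate up to quasi-isomorphism. Tensoring with it gives a form functor, and so a map $\GW^{[r-d]}(S)\to\GW^{[r]}(Y_S,L)$. Up to shifting $G$, the degree only matters modulo $4$, and a skew-symmetric form counts as a symmetric one of degree $d+2$. Since $2$ is invertible, a symmetric form in the derived category can be represented by a symmetric chain map.

We use three results from \cite[Theorems 8.9, 8.10, 8.13]{Sch}. First, $\GW$ is invariant under form functors that are derived equivalences up to direct summands. Second, it satisfies localisation. Third, there is a natural fibre sequence
\begin{equation}\label{eq:fibre}
\K_{hC_2}\to\GW^{[r]}\to\bL^{[r]}.
\end{equation}
We also need the additivity theorem on which \cite{SX} is based.

\begin{lemma}[{\cite[Lemma A.2]{KSW}}]\label{lem:add}
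Let $\cU$ be a $\Z[\frac12]$-linear pretriangulated dg category with weak equivalences and duality. Let $\mathcal A$ and $\mathcal B=\mathcal B^\vee$ be full pretriangulated subcategories containing the acyclic objects. Suppose that $\mathcal A,\mathcal B,\mathcal A^\vee$ generate the triangulated category of $\cU$, and that in it
\[
\Hom(\mathcal A^\vee,\mathcal B)=\Hom(\mathcal B,\mathcal A)=\Hom(\mathcal A^\vee,\mathcal A)=0.
\]
Then the inclusion of $\mathcal B$ and the hyperbolic functor on $\mathcal A$ induce an equivalence $\GW(\mathcal B)\oplus\K(\mathcal A)\simeq\GW(\cU)$.
\end{lemma}

\subsection{Derived categories of Hilbert schemes}
Let $X$ be a smooth quasi-projective surface. Let $I\subset X^{[n]}\times X^n$ be the isospectral Hilbert scheme, with projections $f\colon I\to X^{[n]}$ and $g\colon I\to X^n$. Put $\Psi=(f_*g^*(-))^{\fS_n}$.

\begin{theorem}\label{thm:haiman}
\leavevmode
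\begin{enumerate}
\item The map $f$ is finite and flat. Multiplication on $f_*\cO_I$, followed by projection to the sign-isotypic line bundle, is a perfect pairing \cite[Theorem 3.1, \S3.7]{Hai}.
\item The functor $\Psi$ induces an equivalence $D_{\fS_n}(X^n)\to D(X^{[n]})$, and $\Psi(L^{\boxtimes n}\otimes\sgn)\cong\det L^{[n]}$ \cite[\S2.4, Theorem 1.1]{Kru}.
\end{enumerate}
\end{theorem}

The first statement is \'etale local, so it follows from the case of the plane. The references work over $\C$. The statements hold over $\F$ because they are unaffected by field extension and $X$ is defined over a subfield of $\C$.

\subsection{Two canonical pairings}
The next two lemmas determine the shifts in our formulae. The first is a form of a classical fact about characters of alternating groups.

\begin{lemma}\label{lem:sign1}
If $\lambda$ is self-conjugate, the invariant pairing $b\colon V_\lambda\otimes V_\lambda\to\sgn$ is $(-1)^{(|\lambda|-\kappa(\lambda))/2}$-symmetric.
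\end{lemma}

\begin{proof}
The pairing is unique up to a scalar, so it is symmetric or skew-symmetric. Let the symmetric group act on the boxes of $\lambda$, with row group $R$ and column group $C$. Reflection in the diagonal is a product $\tau$ of $(|\lambda|-\kappa(\lambda))/2$ disjoint transpositions, and it conjugates $R$ to $C$.

Let $v$ span the line of $R$-invariants, so that $\tau v$ spans the line of $C$-invariants. The functional $b(v,-)$ is a non-zero multiple of the projection onto the line on which $R$ acts by the sign. This projection does not kill $\tau v$, because the Young symmetriser of $\lambda^t$ acts non-trivially on $V_{\lambda^t}=V_\lambda$. Therefore $0\neq b(v,\tau v)=\sgn(\tau)\,b(\tau v,v)$.
\end{proof}

\begin{lemma}\label{lem:sign2}
Let $F$ be a strictly perfect complex on $X$, let $F^\vee=\mathcal Hom(F,L)$, and let $|\lambda|=a$. Then
\[
\Ind_{\fS_a\times\fS_a}^{\fS_{2a}}\big((F^{\boxtimes a}\otimes V_\lambda)\boxtimes((F^\vee)^{\boxtimes a}\otimes V_{\lambda^t})\big)
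\]
has a non-degenerate $(-1)^a$-symmetric form with values in $L^{\boxtimes2a}\otimes\sgn$.
\end{lemma}

\begin{proof}
The hyperbolic form on $F\oplus F^\vee$ gives an invariant symmetric form on $(F\oplus F^\vee)^{\boxtimes2a}$. It pairs the summand having $F$ in a set $J$ of positions with the summand having $F$ in the complementary positions. By tensoring summand by summand, it is enough to construct a form of the same shape on $\Ind(V_\lambda\boxtimes V_{\lambda^t})$.

Let $\tau$ exchange the two blocks of $a$ letters, and fix an invariant perfect pairing $\langle\,,\rangle\colon V_\lambda\otimes V_{\lambda^t}\to\sgn$. For $u=v\otimes w$ and $u'=v'\otimes w'$, put $b(u,\tau u')=\langle v,w'\rangle\langle v',w\rangle$. This is symmetric in $u$ and $u'$, and it transforms by the sign under $\fS_a\times\fS_a$. It therefore extends to a perfect $\sgn$-valued pairing between complementary summands. Finally, $b(\tau u',u)=\sgn(\tau)\,b(u',\tau u)=(-1)^ab(u,\tau u')$.
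\end{proof}

\section{$\GW$-spectrum of Hilbert schemes}\label{sec:GW}

\subsection{The McKay correspondence preserves the duality}

\begin{theorem}\label{thm:mckay}
The functor $\Psi$ induces equivalences, natural in $S$,
\[
\GW^{[r]}_{\fS_n}(X^n_S,L^{\boxtimes n}\otimes\sgn)\xrightarrow{\ \simeq\ }\GW^{[r]}(X^{[n]}_S,\det L^{[n]}).
\]
\end{theorem}

\begin{proof}
Since $f$ is finite and flat, the base change $\Psi_S$ is an exact functor between categories of vector bundles. Put $M=L^{\boxtimes n}\otimes\sgn$. For an equivariant bundle $F$, evaluation and averaging give an invariant pairing
\[
f_*g^*F\otimes f_*g^*\mathcal Hom(F,M)\to f_*g^*M\to\Psi_S(M)=\det L^{[n]}.
\]
Locally on $X^{[n]}_S$, the module $f_*g^*F$ is free over $f_*\cO_I$, and $g^*L^{\boxtimes n}$ is equivariantly trivial. So the pairing is perfect by Theorem \ref{thm:haiman}(1), and it remains perfect on invariants. We obtain a natural isomorphism $\Psi_S\mathcal Hom(F,M)\cong\mathcal Hom(\Psi_SF,\det L^{[n]})$. It is compatible with the double dual identifications because evaluation is. Thus $\Psi_S$ is a form functor.

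Both derived categories are generated, as thick subcategories, by external products of an object over $\F$ with an object of $D(S)$. By the K\"unneth formula and Theorem \ref{thm:haiman}(2), the functor $\Psi_S$ is fully faithful on these generators, and their images generate. It is therefore an equivalence up to direct summands.
\end{proof}

\subsection{Rational surfaces}
In general we do not have an exceptional collection on $X$ that is permuted by the duality $\vee=\mathcal Hom(-,L)$. The following weaker structure is enough.

\begin{definition}
A \emph{symmetric filtration} of $(X,L)$ is a chain $0=\cC_0\subset\dots\subset\cC_s=D(X)$ of thick subcategories, stable under $\vee$, in which each step $\cC_j/\cC_{j-1}$ has one of two types.
\begin{itemize}
\item A \emph{single} step is generated by one exceptional object. Its Witt groups are then non-zero in exactly one degree $d_j\in\Z/4$.
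\item A \emph{double} step is generated by exceptional objects $F$ and $F^\vee$ with $\Hom^*(F^\vee,F)=0$. Its Witt groups vanish, by Lemma \ref{lem:add}.
\end{itemize}
We require the degrees of the single steps to lie in $\{0,1,2\}$ and to increase weakly with $j$.
\end{definition}

By induction, each $\cC_j$ is generated by an exceptional collection, and so it is admissible. The condition on degrees allows us to split the filtration.

\begin{lemma}\label{lem:lift}
For each single step, there is a complex in $\cC_j$ with a form of degree $d_j$ whose image in $\cC_j/\cC_{j-1}$ is an exceptional generator.
\end{lemma}

\begin{proof}
Write $d=d_j$. Choose an exceptional generator of the step that has a form of degree $d$, and represent it by $E\in\cC_j$ with $\Hom^*(E,\cC_{j-1})=0$. The form lifts uniquely to a symmetric map $E\to E^\vee[d]$. The cone of this map lies in $\cC_{j-1}$, carries a form of degree $d+1$, and has the Lagrangian $E^\vee[d]$.

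No earlier step has degree $d+1$, so $W^{d+1}(\cC_{j-1})=0$ by localisation. A Witt-trivial form in a triangulated category is metabolic \cite{Bal}. Hence the cone has a second Lagrangian, which lies in $\cC_{j-1}$. Gluing two Lagrangians, that is, taking their homotopy fibre product, gives a complex with a form of degree $d$ \cite[\S3]{Ran}. This complex is isomorphic to $E$ modulo $\cC_{j-1}$.
\end{proof}

\begin{proposition}\label{prop:filtration}
For every line bundle $L$ on a split rational surface $X$, there is a symmetric filtration with $a_i$ single steps of degree $i$, for $i=0,1,2$, and with $\rho-a_1$ double steps.
\end{proposition}

\begin{proof}
We construct filtrations with three properties.
\begin{enumerate}
\item[(a)] There are $a_0$ steps of degree $0$. If there is one, it is the first step and it is generated by a line bundle.
\item[(b)] There are $a_2$ steps of degree $2$. If there is one, it is the last step and $\cC_{s-1}=\cN^\perp$ for a line bundle $\cN$.
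\item[(c)] The steps of degree $1$ and the double steps number $\rho$ in total.
\end{enumerate}
Since $K_0(X)$ has rank $\rho+2$, these properties imply the proposition. We may change $L$ by a square. In (b), Serre duality shows that $\cN^\perp$ is stable under $\vee$ exactly when $\cN^2\cong L\otimes\omega_X^{-1}$.

Suppose that $\vee$ reverses a full exceptional collection. Then the segments centred at its middle are stable under $\vee$. Each pair of terms added to a segment gives a double step, since one of them is left orthogonal and the other is right orthogonal to the segment.

\emph{The projective plane.} For $L=\cO$, apply this observation to $(\cO(-1),\cO,\cO(1))$. For $L=\omega_X$, take $\cC_1=\langle\cO(-2),\cO(-1)\rangle=\cO^\perp$. The quotient is generated by a rational point, whose Koszul complex has a form of degree $2$.

\emph{Hirzebruch surfaces.} Let $\pi\colon X\to\pp^1$ be the ruling. If $L$ has degree one on the fibres, use the collection $(\pi^*\cO(-1),\cO,L,L\otimes\pi^*\cO(1))$, which is reversed by $\vee$.

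Otherwise we may take $L=\pi^*M$. The pair $(\pp^1,M)$ has a filtration with one double step if $M$ has odd degree. If $M$ has even degree, it has a filtration with steps of degrees $0$ and $1$, generated by a line bundle and by a point. Use this filtration on $\pi^*D(\pp^1)$.

Let $\sigma$ be a section of $\pi$ with normal bundle $N_\sigma$. The functor $R\pi_*(-\otimes\cO(-\sigma))$ identifies $D(X)/\pi^*D(\pp^1)$ with $D(\pp^1)$, so $\sigma_*$ is an equivalence onto this quotient. It is a form functor for the twist $M\otimes N_\sigma$, and it raises degrees by one \cite[Appendix A]{SX}. Continue with the filtration of $(\pp^1,M\otimes N_\sigma)$. The bundle $M\otimes N_\sigma$ has even degree exactly when $L\otimes\omega_X$ is a square. Properties (a)--(c) follow.

Now let $\pi\colon X'\to X$ be the blow-up of a rational point, with exceptional curve $\Delta$, and suppose that $(X,L)$ has been treated. We use the decompositions of $D(X')$ from \cite{Orl}. Up to squares there are two twists.

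\emph{The twist $\pi^*L(\Delta)$.} The sheaf $\cO_\Delta(-1)$ has a form of degree $1$. The functor $\pi^*$, together with the map $\cO\to\cO(\Delta)$, is a duality-preserving equivalence $D(X)\to D(X')/\langle\cO_\Delta(-1)\rangle$. So we obtain a filtration by placing a step of degree $1$ before the steps of $X$.

If $X$ has a step of degree $0$, generated by a line bundle $\cN$, we merge it with the new step. The merged step is generated by the mutually dual bundles $\pi^*\cN$ and $\pi^*\cN(\Delta)$. It is a double step because $H^*(X',\cO(-\Delta))=0$. Properties (a) and (c) are now clear. Property (b) is inherited, since the preimage of $\cN^\perp$ under $R\pi_*$ is $(\pi^*\cN)^\perp$.

\emph{The twist $\pi^*L$.} Begin with the filtration of $\pi^*D(X)$. The functor $R\Hom(\cO_\Delta,-)$ identifies the quotient with $D(\F)$, and this quotient is unchanged if we shrink $X$ around the point. After shrinking, the structure sheaf of the strict transform of a smooth curve through the point has a form of degree $1$. It maps to an exceptional generator, because the strict transform meets $\Delta$ transversally once. So the last step has degree $1$.

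If $X$ has a step of degree $2$, we merge it with the new step. After twisting, we may assume that $\cC_{s-1}=\cO^\perp$. Then $\pi^*\cC_{s-1}=\langle\cO(-\Delta),\cO\rangle^\perp$. The functor $G\mapsto\big(R\Gamma(G)\to R\Gamma(G(\Delta))\big)$ identifies the merged step with the derived category of the quiver $\bullet\to\bullet$. It sends $\cO_\Delta$ and its dual $\cO_\Delta(-1)[-1]$ to shifts of the two simple representations. So the merged step is a double step. Properties (a)--(c) hold again.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $X$ be split rational, and define $b_i(n)$ by \eqref{eq:rational}. Then
\[
\GW^{[r]}(X^{[n]}_S,\det L^{[n]})\simeq\bigoplus_{i\in\Z/4}\GW^{[r-i]}(S)^{\oplus b_i(n)}\oplus\K(S)^{\oplus\frac12(c(n)-b(n))}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mckay}, we may work equivariantly on $X^n_S$. Fix a filtration as in Proposition \ref{prop:filtration}.

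\emph{An exceptional collection.} For each single step, choose a complex as in Lemma \ref{lem:lift}. For each double step, choose a complex $F\in\cC_j$ representing the first generator, and take also $F^\vee$. Call the resulting $\rho+2$ complexes $G_i$. Order them by their steps, with $F$ before $F^\vee$.

If $G_i$ belongs to step $j$, choose a chain map $E_i\to G_i$ with cone in $\cC_{j-1}$ such that $\Hom^*(E_i,\cC_{j-1})=0$. The $E_i$ form a full exceptional collection. For a tuple of partitions $\lambda=(\lambda_i)$ of total size $n$, put
\[
G(\lambda)=\Ind_{\prod_i\fS_{|\lambda_i|}}^{\fS_n}\boxtimes_i\big(G_i^{\boxtimes|\lambda_i|}\otimes V_{\lambda_i}\big),
\]
and define $E(\lambda)$ in the same way. There are $c(n)$ such tuples.

Let $\nu_j$ be the total size of the partitions belonging to step $j$, and order the vectors $\nu(\lambda)=(\nu_s,\dots,\nu_1)$ lexicographically. Let $h(\lambda)$ be the sum of $|\lambda_{F^\vee}|-|\lambda_F|$ over the double steps. By the K\"unneth formula, $\Hom^*(E(\lambda),E(\mu))$ is the space of invariants in a sum indexed by matchings of the tensor factors. A matching contributes only if it weakly raises the index $i$ of every factor. If it preserves all indices, Schur's lemma applies. It follows that each $E(\lambda)$ is exceptional, and that for $\lambda\neq\mu$,
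\begin{equation}\label{eq:hom}
\Hom^*(E(\lambda),E(\mu))\neq0\ \Longrightarrow\ \nu(\lambda)<\nu(\mu),\ \text{ or }\ \nu(\lambda)=\nu(\mu)\text{ and }h(\lambda)<h(\mu).
\end{equation}
The collection is full, because every equivariant object is a summand of an induced one. After base change, the subcategories $E(\lambda)\boxtimes D(S)$ form a semi-orthogonal decomposition \cite{Kuz}.

Let $\cU_{\leq\nu}$ be generated by the components with $\nu(\lambda)\leq\nu$, and define $\cU_{<\nu}$ similarly. These subcategories are stable under the duality, since the $\cC_j$ are. The map $E(\lambda)\to G(\lambda)$ has cone in $\cU_{<\nu(\lambda)}$. Hence the quotient $\cU_{\leq\nu}/\cU_{<\nu}$ has a semi-orthogonal decomposition into the components $G(\lambda)\boxtimes D(S)$ with $\nu(\lambda)=\nu$, and these satisfy \eqref{eq:hom}.

\emph{The action of the duality.} By the Koszul sign rule, $(L[d])^{\boxtimes m}\cong L^{\boxtimes m}\otimes\sgn^d[dm]$. So the duality with values in $L^{\boxtimes n}\otimes\sgn$ sends $G(\lambda)$ to a shift of $G(\lambda^*)$, where the involution $*$ is as follows.
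\begin{itemize}
\item On a single step of even degree, it transposes the partition.
\item On a single step of degree $1$, it fixes the partition.
\item On a double step, it exchanges the two partitions and transposes both.
\end{itemize}
In particular, $\nu(\lambda^*)=\nu(\lambda)$ and $h(\lambda^*)=-h(\lambda)$.

If $\lambda=\lambda^*$, then $G(\lambda)$ itself has a form, obtained by inducing a product of forms over the steps. By Lemmas \ref{lem:sign1} and \ref{lem:sign2}, the steps contribute the following degrees modulo $4$. Here $\mu$ is the partition attached to the step, or to $F$ for a double step.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
\text{step}&\text{condition on }\mu&\text{degree}\\\hline
\text{degree }0&\mu=\mu^t&|\mu|-\kappa(\mu)\\
\text{degree }1&\text{none}&|\mu|\\
\text{degree }2&\mu=\mu^t&3|\mu|-\kappa(\mu)\equiv|\mu|+\kappa(\mu)\\
\text{double}&\text{none}&2|\mu|
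\end{array}
\end{equation}
Let $\deg\lambda$ be the sum of these contributions. From each free orbit of $*$, select one tuple with $h\leq0$. Tensoring with the $G(\lambda)$, and applying the hyperbolic functor for the selected tuples, defines a form functor. It induces
\[
\Theta\colon\bigoplus_{\lambda=\lambda^*}\GW^{[r-\deg\lambda]}(S)\oplus\bigoplus_{\lambda\text{ selected}}\K(S)\longrightarrow\GW^{[r]}_{\fS_n}(X^n_S,L^{\boxtimes n}\otimes\sgn).
\]

\emph{Additivity.} Filter the source of $\Theta$ by $\nu(\lambda)$ and the target by the $\cU_{\leq\nu}$. In $\cU_{\leq\nu}/\cU_{<\nu}$, let $\mathcal A$ be generated by the components of the selected tuples and $\mathcal B$ by those of the fixed tuples. By \eqref{eq:hom}, the hypotheses of Lemma \ref{lem:add} hold and the components of $\mathcal B$ are mutually orthogonal. Each component of $\mathcal B$ is equivalent to $D(S)$ with its duality shifted as above. Also $\K(\mathcal A)$ is a sum of copies of $\K(S)$, by additivity for K-theory. So $\Theta$ is an equivalence on every graded piece. By localisation and induction on $\nu$, it is an equivalence.

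It remains to count. By \eqref{eq:hooks} and \eqref{eq:table}, the four kinds of step contribute the following factors to $\sum_{\lambda=\lambda^*}q^{\deg\lambda}t^{|\lambda|}$:
\[
\prod_{k\text{ odd}}(1+q^{k-1}t^k),\qquad\prod_{k\geq1}\frac1{1-q^kt^k},\qquad\prod_{k\text{ odd}}(1+q^{k+1}t^k),\qquad\prod_{l\geq1}\frac1{1-q^{2l}t^{2l}}.
\]
They occur $a_0$, $a_1$, $a_2$ and $\rho-a_1$ times respectively. Their product is \eqref{eq:rational}.
\end{proof}

\subsection{The affine plane}

\begin{theorem}\label{thm:planeodd}
For $S$ regular,
\[
\GW^{[r]}(\cH_{n,S},\cO(1))\simeq\bigoplus_{\lambda=\lambda^t,\ |\lambda|=n}\GW^{[r-n+\kappa(\lambda)]}(S)\oplus\K(S)^{\oplus\frac12(p(n)-\beta^-(n))}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:mckay} and homotopy invariance for regular schemes \cite[\S9]{Sch}, the functor $S\mapsto\GW^{[r]}_{\fS_n}(\bA^{2n}_S,\sgn)$ is $\bA^1$-invariant on regular schemes. Scaling is an equivariant homotopy between the identity of $\bA^{2n}$ and the zero map. Hence pull-back from $\GW^{[r]}_{\fS_n}(S,\sgn)$ is an equivalence.

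The category of equivariant bundles on $S$ is the orthogonal product of the subcategories $V_\lambda\otimes\operatorname{Vect}(S)$, and the duality transposes $\lambda$. Apply Lemmas \ref{lem:add} and \ref{lem:sign1}. By \eqref{eq:hooks}, the shifts are counted by \eqref{eq:odd}.
\end{proof}

For the trivial twist we do not have a collection permuted by the duality. We construct the self-dual objects and the dual pairs indirectly. A variety is \emph{cellular} if it has a finite filtration by closed subsets whose successive differences are affine spaces.

\begin{proposition}\label{prop:criterion}
Let $Y$ be a smooth quasi-projective cellular variety over $\Q$, with $c$ cells and an action of $\mathbb G_m$. Let $\iota$ be the action of $-1$, and let $b_i$ be the Betti numbers of $Y(\R)$. Suppose that the torsion in $H^*(Y(\R);\Z)$ is killed by $2$, and that $\iota$ acts on $H^i(Y(\R);\Q)$ by $(-1)^i$. Then for every regular $\Q$-scheme $S$,
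\[
\GW^{[r]}(Y_S)\simeq\bigoplus_i\GW^{[r-i]}(S)^{\oplus b_i}\oplus\K(S)^{\oplus\frac12(c-\sum_ib_i)}.
\]
\end{proposition}

\begin{proof}
Let $\bW$ be the Zariski sheaf of Witt groups, and $\mathbf I^j$ the powers of its fundamental ideal.

\emph{Step 1: the real numbers.} For smooth cellular real varieties, the real cycle class maps
\[
H^i(Y_\R,\mathbf I^i)\to H^i(Y(\R);\Z),\qquad H^i(Y_\R,\mathbf I^i/\mathbf I^{i+1})\to H^i(Y(\R);\Z/2)
\]
are isomorphisms compatible with the Bockstein maps \cite[Theorem 5.7]{HWXZ}. The sheaf $\mathbf I^j/\mathbf I^{j+1}$ has no cohomology above degree $j$, so there is an exact sequence
\[
H^{i-1}(Y_\R,\mathbf I^{i-1}/\mathbf I^i)\to H^i(Y_\R,\mathbf I^i)\to H^i(Y_\R,\bW)\to0.
\]
Thus $H^i(Y_\R,\bW)$ is the quotient of $H^i(Y(\R);\Z)$ by the elements killed by $2$. It is free of rank $b_i$, and $\iota$ acts on it by $(-1)^i$.

\emph{Step 2: a parity operator.} Apply localisation, d\'evissage and homotopy invariance to the cells. This shows that $R\Gamma(Y,\bW)$ is represented by a bounded complex $P$ of finite free $W(\Q)$-modules, and that $P\otimes_{W(\Q)}W(\R)\simeq R\Gamma(Y_\R,\bW)$.

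Let $u$ be the coordinate on $\mathbb G_m$. Multiplication by $1$ and $\langle u\rangle$ identifies $R\Gamma(Y\times\mathbb G_m,\bW)$ with $P\oplus P$. So pull-back along the action has the form $\theta'+\langle u\rangle\theta$, for endomorphisms $\theta'$ and $\theta$ of $P$. Setting $u=1$ and $u=-1$ gives $2\theta=1-\iota^*$. By Step 1, $\theta$ acts on $H^i(Y_\R,\bW)$ by $0$ for $i$ even and by $1$ for $i$ odd.

\emph{Step 3: the Witt groups over $\Q$ are free.} The kernel $J$ of $W(\Q)\to W(\R)=\Z$ is a nil ideal, since $\Q$ has only one ordering. The complex $P/JP$ has free cohomology, so it is the sum of its cohomology and of complexes $\Z\xrightarrow{1}\Z$. Lift this choice of bases to $P$ and cancel the unit entries. We may then assume that $P^i$ has rank $b_i$ and that the differential $d$ vanishes modulo $J$.

Now $\theta$ is nilpotent on $P^i$ for $i$ even, and $1-\theta$ is nilpotent on $P^i$ for $i$ odd. Since $d$ commutes with both maps and changes the parity of $i$, we get $d=0$. So $H^i(Y,\bW)=P^i$.

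Consider the descent spectral sequence $H^i(Y,\bW)\Rightarrow W^*(Y)$, that is, the Gersten--Witt spectral sequence \cite{BW}. Its differentials raise $i$ by integers congruent to $1$ modulo $4$. The spectral sequence for $Y\times\mathbb G_m$ is the sum of two copies of the one for $Y$, so $\theta$ acts on it. The same parity argument shows that it degenerates. Hence $W^*(Y)$ is a free $W(\Q)$-module. It has a basis $\alpha_j\in W^{d_j}(Y)$, where the integer $i$ occurs $b_i$ times among the $d_j$.

\emph{Step 4: base change.} The natural map $\bL(Y)\otimes_{\bL(\Q)}\bL(S)\to\bL(Y_S)$ is an equivalence. Indeed, by localisation it suffices to check this with supports in one cell. There, by d\'evissage \cite{Gil} and homotopy invariance, both sides are free of rank one over $\bL(S)$ on the Thom class of the cell. So the $\alpha_j$ form a basis of $W^*(Y_S)$ over $W^*(S)$. Likewise $K_0(Y)\cong\Z^c$, and any basis of $K_0(Y)$ gives an equivalence $\K(S)^{\oplus c}\simeq\K(Y_S)$.

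\emph{Step 5: the dual pairs.} For a smooth cellular complex variety, the forgetful map identifies $W^0\oplus W^2$ and $W^1\oplus W^3$ with the two Tate cohomology groups of the duality on $K_0$ \cite[\S2.1]{Zib}. By Step 4 with $S=\operatorname{Spec}\C$, the underlying classes of the $\alpha_j$ are therefore an $\F_2$-basis of the Tate cohomology of $K_0(Y)$.

Every lattice with an involution is a sum of trivial, sign and regular representations \cite[\S74]{CR}. Since $GL_m(\Z)\to GL_m(\F_2)$ is surjective, we can choose generators $x_j$ of the trivial and sign summands that have the same Tate classes as the $\alpha_j$. Then the underlying class of $\alpha_j$ differs from $x_j$ by an element $y+(-1)^{d_j}y^\vee$. After adding a hyperbolic form, we may represent $\alpha_j$ by a complex of class exactly $x_j$. Choose complexes $F_l$ generating the regular summands, so that the $x_j$, $[F_l]$ and $[F_l^\vee]$ form a basis of $K_0(Y)$.

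Tensoring with the $\alpha_j$, and taking the hyperbolic functors of the $F_l$, gives a form functor. It is an equivalence on $\K$ and on $\bL$ by Step 4. By \eqref{eq:fibre}, it is an equivalence on $\GW$.
\end{proof}

\begin{theorem}\label{thm:planeeven}
For $S$ regular and $\beta_i^+(n)$ as in \eqref{eq:even},
\[
\GW^{[r]}(\cH_{n,S})\simeq\bigoplus_i\GW^{[r-i]}(S)^{\oplus\beta_i^+(n)}\oplus\K(S)^{\oplus\frac12(p(n)-\beta^+(n))}.
\]
\end{theorem}

\begin{proof}
The variety $\cH_n$ is cellular over $\Q$ with $p(n)$ cells \cite{ES,CV}. Let $\mathbb G_m$ act by $(x,y)\mapsto(x,uy)$. Theorem \ref{thm:real} verifies the hypotheses of Proposition \ref{prop:criterion}.
\end{proof}

\begin{corollary}\label{cor:L}
The equivalences of Theorems \ref{thm:rational}, \ref{thm:planeodd} and \ref{thm:planeeven} hold with $\GW$ replaced by $\bL$ and with the summands $\K(S)$ deleted.
\end{corollary}

\begin{proof}
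Each equivalence is induced by a form functor that is also an equivalence on $\K$-theory. The claim follows from \eqref{eq:fibre}, because $\bL$ vanishes on hyperbolic categories.
\end{proof}

\section{Computation of the real cohomology}\label{sec:real}

Let $\iota$ be the involution of $\cH_n$ induced by $(x,y)\mapsto(x,-y)$. In this section we prove the following result.

\begin{theorem}\label{thm:real}
The torsion in $H^*(\cH_n(\R);\Z)$ is killed by $2$. The space $H^i(\cH_n(\R);\Q)$ has dimension $\beta_i^+(n)$, and $\iota$ acts on it by $(-1)^i$.
\end{theorem}

We first express the cohomology as Tor over a non-commutative ring $\bar A$. We then determine $\bar A$ and compute the Tor groups. All homology below is Borel--Moore homology with integer coefficients.

\subsection{Lagrangian cycles}
By the \emph{abscissae} of a finite subscheme $Z\subset\bA^2$ we mean the roots of the characteristic polynomial of $x$ on $\cO_Z$. Let $F_k\subset\cH_k$ be the closed subvariety where all abscissae are zero. Stratify it by the Jordan type of $x$. The strata are the Bia{\l}ynicki-Birula strata for scaling $x$, and each is an affine space bundle over an affine space, of total dimension $k$ \cite{ES}, \cite[Chapters 7 and 9]{Nak}. Therefore
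\[
A_k=H_k(F_k(\R))\qquad\text{and}\qquad B_k=H_{2k}(F_k(\C))
\]
are free of rank $p(k)$, and the other homology groups of these spaces vanish.

For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $k$, let $C_\alpha\subset F_k(\R)$ consist of the subschemes
\[
\bigsqcup_{i}\{x^{\alpha_i}=0,\ y=g_i(x)\},\qquad g_i\in\R[x],\quad\deg g_i<\alpha_i,\quad g_1(0)<\dots<g_\ell(0).
\]
This set is open in $F_k(\R)$, because being generated by $x$ is an open condition on each local piece of $\cO_Z$. It is a cell contained in a single Jordan stratum. Orient it by listing the coefficients of $g_1,\dots,g_\ell$ in turn, starting each time with the constant term.

Let $X_1,X_2,\dots$ be variables with $X_iX_j=-X_jX_i$ for $i\neq j$. To a class in $A_k$ with multiplicity $a_\alpha$ on $C_\alpha$, attach the series
\[
\sum_\alpha a_\alpha\sum_{i_1<\dots<i_\ell}X_{i_1}^{\alpha_1}\cdots X_{i_\ell}^{\alpha_\ell}.
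\]
The filtration by Jordan strata shows that the multiplicities $a_\lambda$, for partitions $\lambda$, give an isomorphism $A_k\cong\Z^{p(k)}$. We may therefore regard $A=\bigoplus A_k$ as a group of series. The subschemes of the line $x=0$ form a closed copy of $\R^k$ in $F_k(\R)$. Suitably oriented, it has class
\[
\varepsilon_k=\sum_{i_1<\dots<i_k}X_{i_1}\cdots X_{i_k}.
\]
Similarly, we identify $B=\bigoplus B_k$ with the usual ring of symmetric functions, by sending the component of Jordan type $\lambda$ to the monomial symmetric function $m_\lambda$.

Consider three families of subschemes, with parameter $t\geq0$:
\begin{enumerate}
\item real subschemes with abscissae $0$ and $t$, of multiplicities $a$ and $b$;
\item complex subschemes with abscissae $0$ and $t\sqrt{-1}$, of multiplicities $a$ and $b$;
\item real subschemes with abscissae $0$ and $\pm t\sqrt{-1}$, of multiplicities $a$, $b$ and $b$.
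\end{enumerate}
Over $t>0$, translation identifies each family with a product $\R_{>0}\times F_a\times F_b$, with real or complex points as appropriate. We normalise boundary maps so that the boundary of $\R_{>0}$ is $+[0]$. The boundary maps to the fibre $t=0$ then give
\[
A_a\otimes A_b\to A_{a+b},\qquad B_a\otimes B_b\to B_{a+b},\qquad A_a\otimes B_b\to A_{a+2b}.
\]

\begin{lemma}\label{lem:collide}
The first two maps are multiplication of series. The third sends $\phi\otimes\psi$ to $\phi\cdot\psi(X_1^2,X_2^2,\dots)$.
\end{lemma}

\begin{proof}
The multiplicity of a boundary on $C_\gamma$ can be computed near a point of $C_\gamma$. A nearby subscheme is a disjoint union of graphs $y=g_i(x)$, with $\deg g_i<\gamma_i$, over subschemes of the $x$-line of lengths $\gamma_i$.

In family (1), these subschemes have equations $x^{\alpha_i}(x-t)^{\beta_i}$ with $\alpha_i+\beta_i=\gamma_i$. So near our point the family is a union of sheets, indexed by the pairs $(\alpha,\beta)$ with $|\alpha|=a$ and disjoint for $t>0$. Each sheet is a manifold with boundary in $C_\gamma$, with coordinates $t$ and the coefficients of the $g_i$.

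On the interior of a sheet, the two parts of the subscheme lie in $C_\alpha$ and $C_\beta$, after zero entries are deleted. Their coordinates are the residues of the $g_i$ modulo $x^{\alpha_i}$ and modulo $(x-t)^{\beta_i}$. For each $i$, this change of coordinates has determinant $t^{\alpha_i\beta_i}>0$. The two orientations therefore differ only by the sign of moving all the $\alpha$-blocks in front of the $\beta$-blocks. This sign is $(-1)^{\sum_{i<j}\beta_i\alpha_j}$, which is also the sign in $X^\alpha X^\beta=\pm X^\gamma$. This proves the first case.

In family (2), the same description holds with complex coordinates, and there are no signs.

In family (3), the equations are $x^{\alpha_i}(x^2+t^2)^{\beta_i}$ with $\alpha_i+2\beta_i=\gamma_i$. The change of coordinates for each $i$ has the form
\[
\R[x]_{<\alpha+2\beta}\to\R[x]/(x^\alpha)\times\C[x]/(x-t\sqrt{-1})^\beta.
\]
Use the basis $1,\dots,x^{\alpha-1}$, followed by the pairs $x^\alpha(x^2+t^2)^j,\ x^{\alpha+1}(x^2+t^2)^j$. The matrix is block triangular, and each $2\times2$ diagonal block is a positively oriented pair $(c,ct\sqrt{-1})$ with $c\in\C^\times$. Reordering introduces no sign, since the complex blocks have even dimension.
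\end{proof}

Thus $A$ is a ring, and $B$ maps to its centre by $\psi\mapsto\psi(X_1^2,X_2^2,\dots)$. Put $\bar A=A/B_+A$, where $B_+=\bigoplus_{k>0}B_k$. We call the grading by $k$ the \emph{weight}.

\begin{lemma}\label{lem:free}
The $B$-module $A$ is free on the products $\varepsilon_\mu=\varepsilon_{\mu_1}\varepsilon_{\mu_2}\cdots$ with $\mu$ strict.
\end{lemma}

\begin{proof}
The lexicographically leading term of $\varepsilon_\mu\,m_\nu(X_1^2,X_2^2,\dots)$ is $\pm X^{\mu^t+2\nu}$. Every partition can be written uniquely as $\mu^t+2\nu$ with $\mu$ strict, by reducing its successive differences modulo $2$. Since $A_k\cong\Z^{p(k)}$ through the coefficients at partitions, these products form a $\Z$-basis of $A$.
\end{proof}

\begin{proposition}\label{prop:tor}
The group $H^{n-r}(\cH_n(\R);\Z)$ is isomorphic to the weight $n$ part of $\Tor_r^{\bar A}(\Z,\Z)$. Under this isomorphism, $\iota$ is induced by the automorphism $\varepsilon_k\mapsto(-1)^{k(k-1)/2}\varepsilon_k$ of $\bar A$.
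\end{proposition}

\begin{proof}
Let $N_k\subset\cH_k(\R)$ be the closed set where all abscissae have real part zero. Filter it by the number $r$ of distinct abscissae with positive imaginary part. The $r$th stratum is a disjoint union of products
\[
\{0<t_1<\dots<t_r\}\times F_a(\R)\times F_{l_1}(\C)\times\dots\times F_{l_r}(\C),\qquad a+2\textstyle\sum l_i=k,\quad l_i>0.
\]
Its homology is concentrated in degree $k+r$, where it is the weight $k$ part of $A\otimes B_+^{\otimes r}$. So the spectral sequence of the filtration has one non-zero row.

Its differential is the alternating sum over the faces $t_1=0$ and $t_i=t_{i+1}$. Near such a face, the parts of the subscheme that do not collide split off as a product factor, so Lemma \ref{lem:collide} applies. The row is therefore the bar complex computing $\Tor^B(A,\Z)$. By Lemma \ref{lem:free}, the homology of $N_k$ is $\bar A_k$, in degree $k$. Moreover, the inclusion $F_k(\R)\subset N_k$ induces the quotient map $A_k\to\bar A_k$.

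Next, filter $\cH_n(\R)$ by the number $r$ of distinct real parts of the abscissae. The $r$th stratum is a disjoint union of products
\[
\{s_1<\dots<s_r\}\times N_{k_1}\times\dots\times N_{k_r},\qquad\textstyle\sum k_i=n,\quad k_i>0.
\]
Again there is one non-zero row. It consists of the weight $n$ parts of $\bar A_+^{\otimes r}$, in degree $n+r$.

To find the differential, restrict the filtration to the closed subset where all abscissae are real. There $F_{k_i}(\R)$ replaces $N_{k_i}$, and the row is the bar complex of $A$, by Lemma \ref{lem:collide}. This row surjects onto the row for $\cH_n(\R)$, which is therefore the bar complex of $\bar A$. Hence $H_{n+r}(\cH_n(\R))$ is the weight $n$ part of $\Tor_r^{\bar A}(\Z,\Z)$. The symplectic form orients $\cH_n(\R)$, and Poincar\'e duality gives the first claim.

The involution $\iota$ preserves all the filtrations and the abscissae. It changes the signs of the odd coefficients of a monic polynomial in $y$, counted from the top. So it multiplies $\varepsilon_k$ by $(-1)^{k(k+1)/2}$. It also negates the symplectic form, and so multiplies the orientation of $\cH_n(\R)$ by $(-1)^n$. Combining the two signs gives the second claim.
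\end{proof}

\subsection{The structure of $\bar A$}
Put $\sE_u=\sum_i\varepsilon_{2i}u^i$ and $\sO_u=\sum_i\varepsilon_{2i+1}u^i$. The next lemma restates the relations of \cite{EK,EKL}. We include a proof for completeness.

\begin{lemma}\label{lem:relations}
The following series are symmetric in $u$ and $v$:
\[
S_1=\sE_u\sE_v,\qquad S_2=\sO_u\sO_v,\qquad S_3=v\sE_u\sO_v+u\sO_u\sE_v,\qquad S_4=\sO_u\sE_v-\sE_u\sO_v.
\]
\end{lemma}

\begin{proof}
We induct on the number of variables, the case of no variables being trivial. Adding a last variable $X$ replaces $\sE_u$ by $\sE_u+u\sO_uX$ and $\sO_u$ by $\sO_u+\sE_uX$. The four series become
\begin{gather*}
S_1+S_3X-uvS_2X^2,\qquad S_2+S_4X+S_1X^2,\\
S_3+(u+v)S_1X+uvS_4X^2,\qquad S_4+(u+v)S_2X-S_3X^2.\qedhere
\end{gather*}
\end{proof}

Let $\Gamma=\Z[Q_1,Q_2,\dots]/(Q(u)Q(-u)-1)$, where $Q(u)=1+\sum_{i\geq1}Q_iu^i$. This is the ring of Schur's $Q$-functions. Define elements $w_j$ by $w(u)=\sum_{j\geq0}w_ju^j=\sE_u^{-1}\sO_u$. Let $U=\Z[z]$, and map it additively to $\bar A$ by $z^j\mapsto w_j$.

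\begin{proposition}\label{prop:structure}
The assignments $Q(u)\mapsto\sE_u$ and $z^j\mapsto w_j$ define ring maps from $\Gamma$ and from the exterior algebra $\Lambda U$ to $\bar A$. Multiplication $\Lambda U\otimes\Gamma\to\bar A$ is bijective, and
\begin{equation}\label{eq:commute}
\sE_u\,w=\Big(\frac{1-uz}{1+uz}\,w\Big)\sE_u\qquad\text{for }w\in U.
\end{equation}
The defining relations of $\Gamma$ form a regular sequence.
\end{proposition}

\begin{proof}
Eliminating $\sO_u\sE_v$ between the symmetries of $S_3$ and $S_4$ gives
\[
(u-v)\sO_v\sE_u=2u\sE_v\sO_u-(u+v)\sE_u\sO_v.
\]
Multiply on the left by $\sE_u^{-1}\sE_v^{-1}$ to obtain
\begin{equation}\label{eq:conj}
(u-v)\,\sE_u^{-1}w(v)\sE_u=2u\,w(u)-(u+v)\,w(v).
\end{equation}
Equivalently, $\sE_u^{-1}w_j\sE_u=w_j+2\sum_{i\geq1}u^iw_{i+j}$, which is \eqref{eq:commute}. Substituting $\sO_u=\sE_uw(u)$ and \eqref{eq:conj} into the symmetry of $S_2$ gives
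\begin{equation}\label{eq:anti}
(u+v)\big(w(u)w(v)+w(v)w(u)\big)=2u\,w(u)^2+2v\,w(v)^2.
\end{equation}

Put $u=t^2$. The ordered product of the factors $1+X_it$ is $\sE_u+t\sO_u$. The product of the factors $1-X_it$ in the reverse order is $\sE_{-u}-t\sO_{-u}$. Multiplying the two gives $\prod_i(1-uX_i^2)$, which equals $1$ in $\bar A[[u]]$. Hence, in $\bar A[[u]]$,
\[
\sE_u\sE_{-u}-u\,\sO_u\sO_{-u}=1,\qquad\sO_u\sE_{-u}=\sE_u\sO_{-u}.
\]
By Lemma \ref{lem:relations}, the series $\sE_u\sE_{-u}$ and $\sO_u\sO_{-u}$ are even in $u$. Therefore $\sE_u\sE_{-u}=1$ and $\sO_u\sO_{-u}=0$. It follows that
\[
w(u)^2=\sE_u^{-1}\sO_u\sE_{-u}\sO_u=\sO_{-u}\sO_u=0.
\]
By \eqref{eq:anti}, the $w_j$ anticommute. Their squares vanish because $\bar A$ is torsion-free. This gives the two ring maps.

The $\varepsilon_{2i}$ and the $w_j$ generate $\bar A$, so multiplication is surjective by \eqref{eq:commute}. The relations of $\Gamma$ express $Q_k^2$ through products $Q_iQ_{2k-i}$ with $i<k$, where $Q_0=1$. So $\Gamma$ is spanned by the squarefree monomials. As $Q_i$ has weight $2i$ and $w_j$ has weight $2j+1$, the group $\Lambda U\otimes\Gamma$ has a spanning set indexed by strict partitions. By Lemma \ref{lem:free}, multiplication is bijective.

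In particular, $\Gamma$ is $\Z$-free. If $Q_k$ is given degree $k$, its Hilbert series is $\prod(1+u^k)=\prod(1-u^{2k})/\prod(1-u^k)$. So its relations form a regular sequence over every field, and hence over $\Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
Let $R_m=(U^{\otimes m})^{\fS_m}=\Z[e_1,\dots,e_m]$, where the $e_j$ are the elementary symmetric polynomials in $z_1,\dots,z_m$. Put $e(u)=\prod_i(1+uz_i)$, and make $R_m$ a $\Gamma$-algebra by
\[
Q(u)\longmapsto e(-u)/e(u).
\]

\emph{Reduction to $\Gamma$.} The Koszul resolution of $\Z$ over $\Lambda U$ has terms $R_m\otimes\Lambda U$. Its differential multiplies the last tensor factor of $R_m\subset R_{m-1}\otimes U$ into $\Lambda U$. By Proposition \ref{prop:structure}, extending scalars gives a resolution of $\Gamma=\bar A/U\bar A$ by free right $\bar A$-modules $R_m\otimes\bar A$. Let $\Gamma$ act on it from the left by
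\[
Q(u)\cdot(\phi\otimes a)=\frac{e(-u)}{e(u)}\,\phi\otimes\sE_ua.
\]
This commutes with the differential, by \eqref{eq:commute}. The differential becomes zero after applying $-\otimes_{\bar A}\Z$. Since $\Z\otimes^L_{\bar A}\Z=\Z\otimes_\Gamma^L(\Gamma\otimes^L_{\bar A}\Z)$, we obtain
\begin{equation}\label{eq:split}
\Tor_r^{\bar A}(\Z,\Z)\cong\bigoplus_{m\geq0}\Tor_{r-m}^\Gamma(\Z,R_m).
\end{equation}
The ring $\bar A$ has a second grading, by the number of factors $w_j$, and the $m$th summand is the part of degree $m$.

\emph{Halving the differential.} Since $\Gamma$ is a complete intersection, Tate's resolution \cite[Theorem 4]{Tat} applies in each weight. It shows that $\Tor^\Gamma(\Z,R_m)$ is the homology of the following dg $R_m$-algebra $T_m$. It has exterior generators $\xi_i$ of degree $1$ and divided power generators $\zeta_k$ of degree $2$, for $i,k\geq1$, with
\[
d\xi_i=Q_i,\qquad d\zeta_k=2\xi_{2k}+(-1)^kQ_k\xi_k+2\sum_{k<i<2k}(-1)^iQ_{2k-i}\xi_i.
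\]
In $R_m[[u]]$ we have
\begin{equation}\label{eq:Q}
Q(u)=1-\frac{2}{e(u)}\sum_{j\text{ odd}}e_ju^j.
\end{equation}
So every $Q_i$ is divisible by $2$ in $R_m$. Hence $d=2\delta$, for a derivation $\delta$ with $\delta^2=0$.

The element $\xi'_{2k}=\delta\zeta_k$ equals $\xi_{2k}$ plus a combination of earlier $\xi_i$. We may therefore use the $\xi'_{2k}$ as exterior generators in place of the $\xi_{2k}$. For each $k$, the algebra generated over $\Z$ by $\xi'_{2k}$ and the divided powers of $\zeta_k$ has homology $\Z$ for $\delta$. So $(T_m,\delta)$ has the homology of the Koszul complex of the elements $Q_j/2\in R_m$, for $j$ odd.

By \eqref{eq:Q}, the element $Q_j/2$ equals $-e_j$ plus an $R_m$-combination of the $e_i$ with $i<j$ odd. Here $e_j=0$ for $j>m$. After a triangular change of basis, we have the Koszul complex of $e_1,e_3,\dots$. Therefore
\begin{equation}\label{eq:answer}
H_*(T_m,\delta)\cong\Z[e_2,e_4,\dots,e_{2\lfloor m/2\rfloor}]\otimes\Lambda(\eta_j:j\text{ odd},\ j>m),
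\end{equation}
where $\eta_j$ has homological degree $1$ and weight $2j$.

This group is free. So in each weight, $(T_m,\delta)$ is the sum of its homology and of complexes $\Z\xrightarrow{1}\Z$. It follows that $H_*(T_m,d)$ is the sum of \eqref{eq:answer} and copies of $\Z/2$. By Proposition \ref{prop:tor} and \eqref{eq:split}, all torsion in the cohomology is killed by $2$.

\emph{Degrees.} Consider a monomial in \eqref{eq:answer} with factors $\eta_{j_1},\dots,\eta_{j_s}$, whose polynomial part has degree $D$ in the $z_i$. Note that $D$ is even. The monomial has weight $n=m+2D+2\sum j_l$, and it lies in $\Tor^{\bar A}_{m+s}$. Its cohomological degree is therefore
\[
i=n-m-s=2D+\textstyle\sum_l(2j_l-1).
\]
Summing over all monomials gives \eqref{eq:even}.

Finally, the automorphism in Proposition \ref{prop:tor} replaces $u$ by $-u$ in $\sE_u$ and $\sO_u$. So it acts on the part of weight $n$ and degree $m$ by $(-1)^{(n-m)/2}$. For our monomial, $(n-m)/2=D+\sum j_l\equiv s\equiv i\pmod2$. This completes the proof. \qed

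\appendix

\section{Explicit comparisons with known results}\label{app}

\subsection{Projective bundles}
The scheme $\cH_2$ is a vector bundle over $\pp^1$. Theorem \ref{intro:plane} gives $\GW^{[r]}(S)\oplus\GW^{[r-1]}(S)$ for the trivial twist and $\K(S)$ for the other. These are the values for $\pp^1$ in \cite{KSW,Roh}.

The scheme $(\pp^2)^{[2]}$ is a $\pp^2$-bundle over the dual plane. The bundle $\det\cO(1)^{[2]}$ is the pull-back of $\cO(1)$ from the dual plane. The bundle $\det\cO^{[2]}$ agrees modulo squares with the relative canonical bundle. In both cases the projective bundle formula \cite{Roh} gives $\GW^{[r-2]}(S)\oplus\K(S)^{\oplus4}$. This agrees with Theorem \ref{thm:rational}, where $c(2)=9$ and the coefficient of $t^2$ in \eqref{eq:rational} is $q^2$.

\subsection{Euler characteristics}
For a smooth projective real surface whose real and complex points have Euler characteristics $\chi_\R$ and $\chi_\C$, it is shown in \cite{KR15} that
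\[
\sum_n\chi(X^{[n]}(\R))\,t^n=\prod_{k\text{ odd}}(1+t^k)^{\chi_\R}\prod_{l\geq1}(1-t^{2l})^{-(\chi_\C-\chi_\R)/2}.
\]
A split rational surface has $\chi_\R=2-\rho=a_0-a_1+a_2$ and $\chi_\C=2+\rho$. The right-hand side is then \eqref{eq:rational} at $q=-1$.

For the plane, the first terms of \eqref{eq:even} are as follows.
\[
\begin{array}{c|l}
n&\sum_i\beta_i^+(n)q^i\\\hline
1,3,4,5&1\\
2&1+q\\
6,7&1+q^4+q^5\\
8&1+q^4+q^5+q^6\\
9&1+q^4\\
10&1+q^4+q^8+q^9
\end{array}
\]
At $q=-1$, these are the numbers of self-conjugate partitions of $n$, as predicted by the cell decomposition of $\cH_n$.

\end{document}
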